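# The non-local reduction principle for cocycles without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of M. Anikushin's reduction principle: for a cocycle in a Hilbert space that squeezes an indefinite quadratic form, each amenable set projects homeomorphically onto the negative subspace of the form. Averaging the squeezing inequality over its initial time shows that the usual approximating trajectories form a Cauchy sequence in $L_2$. This replaces the compactness argument and shows that the compactness assumptions can be omitted. The only topological tool is Brouwer's fixed point theorem.

## 1. Introduction

Let us first fix the setting and state the theorem.

Let $\mathbb H$ be a real or complex Hilbert space and let $\vartheta^t$, $t\in\mathbb R$, be a flow on a metric space $\mathcal Q$. By a *cocycle* we mean a continuous map $\mathbb R_+\times\mathcal Q\times\mathbb H\ni(t,q,u)\mapsto\psi^t(q,u)\in\mathbb H$ with
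$$
\psi^0(q,u)=u,\qquad \psi^{t+s}(q,u)=\psi^t(\vartheta^s(q),\psi^s(q,u))\quad (t,s\ge0).
$$
We work under the following hypotheses from [1].

**(H1)** A bounded self-adjoint operator $P$ in $\mathbb H$ is given, together with an orthogonal decomposition $\mathbb H=\mathbb H^+\oplus\mathbb H^-$ into $P$-invariant subspaces. The form $V(u):=(Pu,u)$ is positive on $\mathbb H^+\setminus\{0\}$ and negative on $\mathbb H^-\setminus\{0\}$.

**(H2)** $0<\dim\mathbb H^-<\infty$.

**(H3)** There are $\delta,\nu>0$ such that every difference $w(t)=\psi^t(q,u)-\psi^t(q,v)$, with $q\in\mathcal Q$ and $u,v\in\mathbb H$, satisfies
$$
e^{2\nu r}V(w(r))-e^{2\nu l}V(w(l))\le-\delta\int_l^r e^{2\nu s}|w(s)|^2\,ds\qquad(0\le l\le r).
$$

A *trajectory at $q$ defined for $t\ge l$* is a continuous map $u\colon[l,+\infty)\to\mathbb H$ with $u(t)=\psi^{t-s}(\vartheta^s(q),u(s))$ whenever $t\ge s\ge l$. A trajectory is *complete* if it is defined, and satisfies this identity, on all of $\mathbb R$. It is *amenable* if it is complete and
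$$
\int_{-\infty}^0e^{2\nu s}|u(s)|^2\,ds<\infty .
$$
The values $u(0)$ of all amenable trajectories at $q$ form the *amenable set* $\mathfrak A(q)$.

**(H4)** $\mathfrak A(q)\ne\varnothing$ for each $q\in\mathcal Q$.

We write $\Pi$ for the orthogonal projector onto $\mathbb H^-$.

**Theorem 1.** *Under **(H1)**–**(H4)**, for each $q\in\mathcal Q$ the restriction $\Pi_q$ of $\Pi$ to $\mathfrak A(q)$ is a homeomorphism of $\mathfrak A(q)$ onto $\mathbb H^-$.*

Results of this kind go back to R. A. Smith ([6, Theorem 8], [7, Theorem 5]). For cocycles the statement is Theorem 1 of M. Anikushin [1], who assumes in addition one of the following:

**(COM1)** $P$ is compact;

**(COM2)** for some $t>0$ all the maps $\psi^t(q,\cdot)$, $q\in\mathcal Q$, are compact.

Without these assumptions, [1] gives only a homeomorphism onto a subset of $\mathbb H^-$. The later theory [2] is built on asymptotic compactness. It also covers Banach spaces, variable cones and foliations, which are not considered here.

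The main difficulty is surjectivity. In [1] one solves boundary value problems on $[-k,0]$ by invariance of domain and extracts a convergent subsequence of the solutions. The extraction ([1, Lemma 4]) is the longest step and is carried out separately for (COM1) and (COM2). Under (COM1) it involves weak limits, auxiliary boundary value problems with moving endpoints, and a second use of invariance of domain.

We keep the boundary value problems of [1] and their a priori bound (2.4). The new ingredient is inequality (2.2), which turns this bound directly into a Cauchy estimate. The same inequality gives the injectivity of $\Pi_q$ and the continuity of its inverse. We also need only the existence of solutions to the boundary value problems, so Brouwer's fixed point theorem suffices.

Several related ideas are known.

- Cauchy sequences of such solutions are used to construct inertial manifolds for semilinear parabolic equations by S. Zelik [8] and by A. Kostianko and S. Zelik [4, Theorem 3.1]. This is the closest argument we know. It rests on a pointwise squeezing estimate and a pointwise bound on the high modes, which are derived from an equation with a bounded, globally Lipschitz nonlinearity. Here the cocycle is merely continuous and $V$ need not be coercive on $\mathbb H^+$, so we work with integrals instead.
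- Weighted $L_2$ norms were used for inertial manifolds by M. Miklavčič [5].
- Combining cones with a homotopy is a standard way to find invariant manifolds; see, for example, [3].
- Averaging out a boundary term is familiar from energy estimates of Caccioppoli and Saint-Venant type.

No result of these papers is used below.

Section 2 contains the whole proof of Theorem 1. Section 3 gives two examples concerning its hypotheses.

## 2. Construction of amenable trajectories

Throughout this section (H1)–(H4) hold, $q$ is fixed, and all trajectories are at $q$. Dividing $P$ and $\delta$ by $\|P\|$, we may assume that $\|P\|=1$. Since $V(u)=V(u-\Pi u)+V(\Pi u)\ge V(\Pi u)$, we then have
$$
-|\Pi u|^2\le V(u)\le|u|^2\qquad(u\in\mathbb H).
$$
Let $w$ be the difference of two trajectories defined for $t\ge l$, where $l\in\mathbb R$. Apply (H3) at $\vartheta^l(q)$ on $[0,r-l]$, multiply by $e^{2\nu l}$ and use the lower bound for $V(w(r))$. This gives
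$$
\delta\int_l^r e^{2\nu s}|w(s)|^2\,ds\le e^{2\nu r}|\Pi w(r)|^2+e^{2\nu l}V(w(l))\qquad(r\ge l).\tag{2.1}
$$
For $0<T\le\infty$ put
$$
\|w\|_T:=\Big(\int_{-T}^0e^{2\nu s}|w(s)|^2\,ds\Big)^{1/2}.
$$

**Lemma 1.** *Let $0<T<\infty$. The difference $w$ of two trajectories defined for $t\ge-2T$ satisfies*
$$
\delta\|w\|_T^2\le|\Pi w(0)|^2+\frac1T\|w\|_{2T}^2 .\tag{2.2}
$$
*If both trajectories are amenable, then*
$$
\delta\|w\|_\infty^2\le|\Pi w(0)|^2.\tag{2.3}
$$

*Proof.* For each $l\in[-2T,-T]$, inequality (2.1) with $r=0$ gives
$$
\delta\|w\|_T^2\le|\Pi w(0)|^2+e^{2\nu l}|w(l)|^2 .
$$
Averaging over $l$ yields (2.2). In the amenable case $\|w\|_\infty<\infty$, and (2.3) follows on letting $T\to\infty$. ∎

The limiting inequality (2.3) already appears in [1]. Its finite-time form (2.2) is what gives convergence.

**Lemma 2.** *For $k=1,2,\ldots$ let $v_k$ be a trajectory defined for $t\ge-2k$. Suppose that $\|v_k\|_{2k}\le C$ for all $k$ and that $\Pi v_k(0)\to\zeta$. Then a subsequence converges at every $t\in\mathbb R$ to an amenable trajectory $v$ with $\Pi v(0)=\zeta$.*

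*Proof.* For $m\ge k$, inequality (2.2) gives
$$
\delta\|v_m-v_k\|_k^2\le|\Pi v_m(0)-\Pi v_k(0)|^2+\frac{4C^2}{k}.
$$
The right-hand side tends to zero as $k\to\infty$, uniformly in $m\ge k$. So there is a subsequence $y_i=v_{k_i}$ with $\|y_{i+1}-y_i\|_{k_i}\le4^{-i}$, and hence
$$
\sum_i 4^i\int_{-k_i}^0e^{2\nu s}|y_{i+1}(s)-y_i(s)|^2\,ds<\infty .
$$
By monotone convergence, for almost every $s<0$ we have $|y_{i+1}(s)-y_i(s)|=O(2^{-i})$, so $y_i(s)$ has a limit $v(s)$ in $\mathbb H$. For any such $s$ and all $t\ge s$, continuity of the cocycle gives
$$
y_i(t)=\psi^{t-s}(\vartheta^s(q),y_i(s))\to\psi^{t-s}(\vartheta^s(q),v(s)).
$$
Since $s$ can be taken arbitrarily negative, the limit $v(t)$ exists for all $t$ and is a complete trajectory. Clearly $\Pi v(0)=\zeta$. By Fatou's lemma $\|v\|_T\le C$ for all finite $T$, so $v$ is amenable. ∎

**Lemma 3.** *Let $u$ be a complete trajectory, $\zeta\in\mathbb H^-$ and $0<T<\infty$. Then there is a trajectory $v$ defined for $t\ge-T$ with*
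$$
\Pi v(0)=\zeta,\qquad\delta\|v-u\|_T^2\le|\zeta-\Pi u(0)|^2.\tag{2.4}
$$

*Proof.* Put $\eta:=\zeta-\Pi u(0)$. For $x\in\mathbb H^-$ and $t\ge-T$ let
$$
v_x(t):=\psi^{t+T}(\vartheta^{-T}(q),u(-T)+x),\qquad F(t,x):=\Pi(v_x(t)-u(t)).
$$
The map $F$ is continuous and $F(-T,x)=x$. Inequality (2.1) with $l=-T$ and $r=t\in[-T,0]$ shows that $|F(t,x)|^2\ge-e^{-2\nu T}V(x)$. As $V$ is negative definite on the finite-dimensional space $\mathbb H^-$, there is $c>0$ with
$$
|F(t,x)|\ge c|x|\qquad(t\in[-T,0],\ x\in\mathbb H^-).\tag{2.5}
$$

Let $R:=|\eta|/c$. Take a continuous function $\tau\colon\mathbb H^-\to[-T,0]$ equal to $0$ for $|x|\le R$ and to $-T$ for $|x|\ge R+1$. The continuous map
$$
x\mapsto x-F(\tau(x),x)+\eta
$$
equals $\eta$ for $|x|\ge R+1$, so it is bounded on $\mathbb H^-$. It therefore sends some closed ball into itself and has a fixed point $x$ by Brouwer's theorem.

For this point $F(\tau(x),x)=\eta$. Then (2.5) gives $|x|\le R$, so $\tau(x)=0$. Thus $F(0,x)=\eta$, that is, $\Pi v_x(0)=\zeta$. The estimate in (2.4) for $v=v_x$ follows from (2.1) with $l=-T$ and $r=0$, because $V(x)\le0$. ∎

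*Proof of Theorem 1.* The map $\Pi_q$ is continuous. It is injective by (2.3) and the continuity of trajectories. Using (H4), fix an amenable trajectory $u$.

To prove surjectivity, let $\zeta\in\mathbb H^-$. Lemma 3 with $T=2k$ provides trajectories $v_k$ with
$$
\Pi v_k(0)=\zeta,\qquad\|v_k\|_{2k}\le\|u\|_\infty+\delta^{-1/2}|\zeta-\Pi u(0)| .
$$
By Lemma 2 there is an amenable trajectory $v$ with $\Pi v(0)=\zeta$.

To prove that $\Pi_q^{-1}$ is continuous, let $\zeta_k\to\zeta$ in $\mathbb H^-$ and let $v_k$ be amenable trajectories with $\Pi v_k(0)=\zeta_k$. By (2.3) applied to $v_k-u$, the norms $\|v_k\|_\infty$ are bounded. By Lemma 2, every subsequence of $v_k(0)=\Pi_q^{-1}(\zeta_k)$ has a further subsequence converging to a point of $\mathfrak A(q)$ with projection $\zeta$. This point must be $\Pi_q^{-1}(\zeta)$. Hence $\Pi_q^{-1}(\zeta_k)\to\Pi_q^{-1}(\zeta)$. ∎

## 3. Remarks on the hypotheses

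In both examples $\mathcal Q$ is a single point, and (H4) holds because of the zero trajectory.

**Remark 1.** Theorem 1 is strictly more general than [1, Theorem 1]. Let $\mathbb H=\mathbb R\times\ell_2$ and $\psi^t(x,y)=(x,e^{-2t}y)$. Then (H1)–(H3) hold with $V(x,y)=|y|^2-x^2$, $\nu=1$ and $\delta=2$. No $\psi^t$ is compact, so (COM2) fails.

Moreover, for any $P,\nu,\delta$ satisfying (H3), taking $l=0$ and differentiating at $r=0$ gives $(4-2\nu)V(0,y)\ge\delta|y|^2$ for all $y\in\ell_2$. A compact $P$ would make $V$ tend to zero along orthonormal sequences. So (COM1) fails for every admissible $P$.

**Remark 2.** The finiteness of $\dim\mathbb H^-$ was used only in Lemma 3, and it cannot be dropped. Let $\mathbb H=\mathbb H^-=L_2(0,\infty)$ and $P=-I$, and let $\psi^t$ be the right shift by $t$, extended by zero on $(0,t)$. The shifts are isometries, so (H3) holds with any $\nu>0$ and $\delta=2\nu$. A point on a complete trajectory lies in the range of every $\psi^t$ and therefore vanishes. Thus the amenable set is $\{0\}$.
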